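\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dy}{\mathcal{D}}
\newcommand{\CY}{C_{\mathsf{Y}}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Unbounded nonconvex Young differential inclusions:\\
a short proof of measurable global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le q<2$ and let $F$ be a $\gamma$-H\"older set-valued map, with
$q-1<\gamma\le1$, which may be unbounded and have nonconvex values. Benichou
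(2026) proved that for every continuous signal $x$ of bounded $q$-variation the
inclusion $\D z_t\in F(z_t)\D x_t$, $z_0=\xi$, has a global solution, and that
it can be chosen measurably in $(\xi,x)$. We give a short proof of this
theorem. The velocity is sought as a series of dyadic step functions whose
coefficients range over a fixed compact cube. Young's inequality gives the
required a priori estimate on the whole cube at once, and the solution is a
measurably chosen zero of a real function on the cube.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and notations}

\subsection{Introduction}

A Young differential inclusion is a relation
\begin{equation}
  \D z_t\in F(z_t)\D x_t,\qquad z_0=\xi, \tag{YDI}\label{ydi}
\end{equation}
in which $F$ maps points of $\R^e$ to sets of $e\times d$ matrices and the
signal $x:[0,T]\to\R^d$ is continuous and of bounded $q$-variation, with $q<2$.
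The case $x_t=t$ is the classical theory of \cite{AC84}. If the values of $F$
are convex, set-valued Young integrals are available \cite{MM20,CMR21}. If they
are not, a H\"older map $F$ may have no continuous selection
\cite[Prop.\,8.2]{CG98}, and \eqref{ydi} does not reduce to a Young differential
equation. We know of two existence proofs in this situation.

\smallskip
\textit{The approach of Bailleul, Brault and Coutin.}
The paper \cite{BBC21} treats a bounded $F$ and a H\"older signal. It uses a
dyadic Euler scheme in which the velocity at each node is taken close to the
velocity at an earlier node of a coarser grid, in the spirit of Filippov's
construction for nonconvex inclusions \cite{Fil71}. On a short time interval,
descending inductions over the scales bound the increments of the scheme. These
bounds control the oscillation of the velocity, and then its $p$-variation. An
Ascoli theorem for discontinuous paths provides a limit, and the local solutions
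are concatenated.

\smallskip
\textit{The approach of Benichou.}
The paper \cite{Ben26} removes the boundedness of $F$ and makes the solution
measurable in $(\xi,x)$. It sharpens the estimates above, makes each Euler step
measurable, and glues the local schemes. It then selects a cluster point in the
Skorokhod space, using a continuity theorem for the Young integral under a
Skorokhod-type distance. A measurable reparametrization finally passes from
H\"older signals to general ones.

\smallskip
We prove the global existence theorem of \cite{Ben26}, in full, by fixing a
compact family of velocities \emph{before} trying to solve the inclusion.
\begin{itemize}
\item Each velocity in the family is a series of step functions, so its
$p$-variation is bounded by the triangle inequality. The a priori estimate
follows from Young's inequality, with no induction over the scales.
\item The steps are dyadic for a clock attached to $x$, and their permitted
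height grows exponentially with this clock. This covers all signals and the
whole of $[0,T]$, with no reparametrization and no gluing.
\item The family is indexed by a compact set $K$ that does not depend on
$(\xi,x)$. Approximate solutions serve only to show that a continuous function
on $K$ has infimum zero. They need not converge or be measurable, and the
Skorokhod topology plays no role.
\end{itemize}

Several ingredients are borrowed. The rule for choosing the coefficients in
Proposition~\ref{papprox} is the rule of \cite{Fil71,BBC21}, written on a tree of
intervals. The clock is the usual one for paths of bounded variation of order
$q$ \cite{CG98}, and \cite{Ben26} uses it for its reparametrization. Exponential
weights as a substitute for gluing go back to Bielecki \cite{Bie56}, and
estimating a norm one dyadic layer at a time is routine for Haar-type series.
Lemma~\ref{lzero} is a classical form of Filippov's implicit function lemma
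\cite{Fil62,HJV69}. What we add is the compact family, and the observation that
the a priori estimate holds for all of its members.

The text has three further sections and an appendix.
\begin{itemize}
\item Section~\ref{smain} states the theorem.
\item Section~\ref{szero} proves the lemma on measurable zeros.
\item Section~\ref{sproof} proves the theorem.
\item Appendix~\ref{apx} states the two standard facts on Young integrals and
$q$-variation that we quote. No result of \cite{BBC21} or \cite{Ben26} is used.
\end{itemize}

\subsection{Notations}

\textit{General notations.}
We write $\N=\{0,1,2,\dots\}$. The spaces $\R^d$, $\R^e$ and $\R^{e\times d}$
carry their Euclidean norms $|\cdot|$. The Hausdorff distance between nonempty
sets is denoted by $h$, so that
\begin{equation}\label{edist}
  |\dist(u,X)-\dist(u',X')|\le|u-u'|+h(X,X').
\end{equation}

\smallskip
\textit{$p$-variation.}
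For $p\ge1$ and a path $y$ on $[0,T]$, put
\[
  V_p(y,[s,t])=\sup_{s\le t_0\le\dots\le t_k\le t}
  \Big(\sum_{i=1}^k|y_{t_i}-y_{t_{i-1}}|^p\Big)^{1/p},
  \qquad
  \|y\|_{p,[s,t]}=\sup_{[s,t]}|y|+V_p(y,[s,t]).
\]
The interval is omitted when it is $[0,T]$. We denote by $\mathcal V^p(E)$ the
space of continuous paths $y:[0,T]\to E$ with $V_p(y)<\infty$, and by
$\mathbf V^p(E)$ the space of c\`adl\`ag ones. We also set
$\mathbf V^{p+}(E)=\bigcap_{p'>p}\mathbf V^{p'}(E)$.

\smallskip
\textit{$\sigma$-algebras.}
Metric spaces other than path spaces carry their Borel $\sigma$-algebras. Path
spaces carry the $\sigma$-algebra generated by the evaluations $y\mapsto y_t$.
Thus a path-valued map is measurable exactly when its value at each fixed time
is.

\section{Main result}\label{smain}

Fix $T>0$, integers $d,e\ge1$ and $1\le q<2$. The space of data is
$\Omega=\R^e\times\mathcal V^q(\R^d)$, with the product $\sigma$-algebra. The
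notion of solution is that of \cite{BBC21,Ben26}.

\begin{defn}[global solution]
Let $(\xi,x)\in\Omega$. A path $z\in\mathcal V^q(\R^e)$ is a \emph{global
solution} of \eqref{ydi} with \emph{velocity} $v:[0,T]\to\R^{e\times d}$ if
$V_p(v)<\infty$ for some $p\ge1$ with $1/p+1/q>1$, and if
\[
  z_t=\xi+\int_0^tv\,\D x\quad\text{and}\quad v_t\in F(z_t)
  \qquad\text{for every }t\in[0,T].
\]
\end{defn}

\begin{thm}[global existence]\label{tmain}
Let $q-1<\gamma\le1$ and $H>0$. Let $F$ map $\R^e$ to the nonempty closed
subsets of $\R^{e\times d}$, with
\[
  h(F(a),F(b))\le H|a-b|^\gamma\qquad\text{for all }a,b\in\R^e.
\]
Then there are measurable maps
\[
  z:\Omega\to\mathcal V^q(\R^e)\quad\text{and}\quad
  v:\Omega\to\mathbf V^{q/\gamma+}(\R^{e\times d})
\]
such that, for every $\omega=(\xi,x)\in\Omega$, the path $z(\omega)$ is a global
solution of \eqref{ydi} with velocity $v(\omega)$. Moreover, for every
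$p>q/\gamma$,
\begin{equation}\label{egrowth}
  \|v(\omega)\|_p\le C\big(1+\dist(0,F(\xi))\big)\exp\big(CV_q(x)^q\big),
\end{equation}
where $C$ depends only on $p,q,\gamma,H,d,e$.
\end{thm}

For compact-valued $F$, and without \eqref{egrowth}, this is the main theorem of
\cite{Ben26}. Closed values and the bound \eqref{egrowth} require no extra work
in our proof.

\section{Measurable choice of a zero}\label{szero}

We recall the following classical lemma with its short proof.

\begin{lem}[measurable zero]\label{lzero}
Let $\Omega$ be a measurable space and $K$ a nonempty compact metric space. Let
$\Delta:\Omega\times K\to[0,\infty)$ be measurable in its first variable and
continuous in its second, with $\inf_{c\in K}\Delta(\omega,c)=0$ for every
$\omega$. Then there is a measurable map $c:\Omega\to K$ with
$\Delta(\omega,c(\omega))=0$ for every $\omega$.
\end{lem}

\begin{proof}
Every nonempty compact metric space is a continuous image of the Cantor set
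$\mathcal C\subset[0,1]$, see \cite[Th.\,4.18]{Kec95}. Let $\pi:\mathcal C\to K$
be a continuous surjection. By compactness, $\Delta(\omega,\pi(\cdot))$ has a
smallest zero $\theta(\omega)\in\mathcal C$, and for $r\ge0$,
\[
  \theta(\omega)\le r\iff
  \inf_{s\in\mathcal C\cap[0,r]}\Delta(\omega,\pi(s))=0.
\]
The infimum can be taken over a countable dense subset of
$\mathcal C\cap[0,r]$. Hence $\theta$ is measurable, and we take
$c=\pi\circ\theta$.
\end{proof}

\section{Proof of the global existence result}\label{sproof}

Put $\eta=\gamma/q$. The assumption $\gamma>q-1$ means that $\eta+1/q>1$, so we
can fix $p_0>1/\eta$ with $1/p_0+1/q>1$. Let $\CY$ be the constant of Young's
inequality \eqref{eyoung} for the exponents $p_0$ and $q$. We set
\[
  A_p=\sum_{n\ge0}2^{-n(\eta-1/p)}<\infty\quad\text{for }p>1/\eta,
  \qquad L=\big(12\,\CY A_{p_0}H^{1/\gamma}\big)^q.
\]

Let $\dy_n$ be the set of intervals $[j2^{-n},(j+1)2^{-n})$ with $j\in\N$, and
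let $\dy=\bigcup_{n\in\N}\dy_n$. An interval $I\in\dy$ has left endpoint $a_I$
and length $|I|\le1$. Our parameter space is the cube
\[
  K=\big\{c=(c_I)_{I\in\dy}:\ c_I\in\R^{e\times d},\ |c_I|\le1\big\},
\]
which is compact and metrizable in the product topology.

Given $\omega=(\xi,x)\in\Omega$, define a scale, a clock and weights by
\[
  M=1+\dist(0,F(\xi)),\qquad \varphi_t=L\,V_q(x,[0,t])^q,\qquad
  w_I=M\,2^{a_I}|I|^\eta.
\]
By Proposition~\ref{pcontrol}, $\varphi$ is continuous and nondecreasing,
$\varphi_0=0$, and
\begin{equation}\label{eclock}
  L\,V_q(x,[s,t])^q\le\varphi_t-\varphi_s\qquad\text{for }s\le t.
\end{equation}
To each $c\in K$ we attach the candidate solution
\begin{equation}\label{ecand}
  v^c_t=\sum_{I\in\dy,\ I\ni\varphi_t}w_Ic_I,\qquad
  z^c_t=\xi+\int_0^tv^c\,\D x,
\end{equation}
and its defect
\[
  \Delta(\omega,c)=\sup_{t\in[0,T]}\dist\big(v^c_t,F(z^c_t)\big).
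\]
Lemma~\ref{lvel} shows that these objects are well defined. Our aim is to apply
Lemma~\ref{lzero} to $\Delta$. In the next two subsections $\omega$ is fixed.

\subsection{Estimates on velocity}

\begin{lem}[variation of the candidates]\label{lvel}
Let $p>1/\eta$. For every $c\in K$ the path $v^c$ is c\`adl\`ag, and for
$s\le t$,
\begin{equation}\label{evel}
  \|v^c\|_{p,[s,t]}\le3A_p(1+\varphi_t-\varphi_s)\,M2^{\varphi_t}.
\end{equation}
The map $c\mapsto v^c$ is continuous on $K$ for the norm $\|\cdot\|_p$.
\end{lem}

\begin{proof}
Write $v^c=\sum_nu^n$, where $u^n$ collects the terms of \eqref{ecand} with
$I\in\dy_n$. As $\varphi$ is continuous and nondecreasing, $u^n$ is a
c\`adl\`ag step function, which can jump only when $\varphi$ first reaches a
multiple of $2^{-n}$. On $[s,t]$ it is bounded by $b=M2^{\varphi_t}2^{-n\eta}$
and has at most $N=2^n(1+\varphi_t-\varphi_s)$ jumps. Along any subdivision of
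$[s,t]$ it therefore has at most $N$ nonzero increments, each of norm at most
$2b$. Thus
\[
  \|u^n\|_{p,[s,t]}\le b+2bN^{1/p}
  \le3(1+\varphi_t-\varphi_s)\,M2^{\varphi_t}\,2^{-n(\eta-1/p)}.
\]
Summing over $n$ gives \eqref{evel}. Taking $[s,t]=[0,T]$ shows that the series
converges in $\|\cdot\|_p$, uniformly in $c$. Its sum is therefore c\`adl\`ag.
It is continuous in $c$ because each $u^n$ is a linear function of finitely many
coordinates of $c$.
\end{proof}

By Lemma~\ref{lvel} with $p=p_0$ and Appendix~\ref{apx}, the path $z^c$ is well
defined, belongs to $\mathcal V^q(\R^e)$, and depends continuously on $c$ in the
uniform norm. The next estimate holds for \emph{every} $c\in K$, whether or not
the candidate is close to being a solution.

\begin{lem}[a priori estimate]\label{lapriori}
For all $c\in K$ and all $s\le t$ with $\varphi_t-\varphi_s\le1$,
\begin{equation}\label{ekey}
  h\big(F(z^c_s),F(z^c_t)\big)\le M2^{\varphi_s}(\varphi_t-\varphi_s)^\eta.
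\end{equation}
\end{lem}

\begin{proof}
By \eqref{evel} we have $\|v^c\|_{p_0,[s,t]}\le12A_{p_0}M2^{\varphi_s}$. Young's
inequality \eqref{eyoung}, together with \eqref{eclock} and the definition of
$L$, gives
\[
  |z^c_t-z^c_s|
  \le12\,\CY A_{p_0}M2^{\varphi_s}\Big(\frac{\varphi_t-\varphi_s}{L}\Big)^{1/q}
  =H^{-1/\gamma}M2^{\varphi_s}(\varphi_t-\varphi_s)^{1/q}.
\]
Apply the H\"older condition on $F$, and note that
$(M2^{\varphi_s})^\gamma\le M2^{\varphi_s}$ since $M2^{\varphi_s}\ge1$.
\end{proof}

\subsection{Approximate solutions}

\begin{propn}[existence of approximate solutions]\label{papprox}
For every $m\in\N$ there is $c\in K$ such that
$\Delta(\omega,c)\le M2^{\varphi_T}2^{-m\eta}$.
\end{propn}

\begin{proof}
For $r\in[0,\varphi_T]$, let $\tau(r)$ be the first time at which $\varphi$
equals $r$. List the finitely many $I\in\dy$ with $|I|\ge2^{-m}$ and
$a_I\le\varphi_T$ by increasing left endpoint, putting longer intervals first in
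case of a tie. Starting from $c=0$, we go through the list and modify the single
coordinate $c_I$, keeping $|c_I|\le1$, so as to obtain
\begin{equation}\label{enode}
  y_I:=\sum_{J\in\dy,\ J\supseteq I}w_Jc_J\ \in\ F\big(z^c_{\tau(a_I)}\big).
\end{equation}

The point $z^c_{\tau(a_I)}$ depends only on the values of $v^c$ on
$[0,\tau(a_I))$, where $\varphi<a_I$. Hence it depends only on the $c_J$ with
$a_J<a_I$. Also, the intervals that strictly contain $I$ come before $I$ in the
list. It follows that modifying $c_I$ does not change the set
$X=F(z^c_{\tau(a_I)})$, and that later modifications do not affect
\eqref{enode}. Since $X$ is nonempty and closed, a suitable $c_I$ exists as soon
as
\[
  \dist(y,X)\le w_I,\qquad\text{where}\quad y=\sum_{J\supsetneq I}w_Jc_J.
\]
Indeed, we then choose $c_I$ so that $y+w_Ic_I$ is a point of $X$ nearest to
$y$. We check this inequality by applying \eqref{ekey} to the current $c\in K$.
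\begin{itemize}
\item If $I=[k,k+1)$, then $y=0$. We use \eqref{ekey} between the times
$\tau(j)$ and $\tau(j+1)$ for $0\le j<k$. As $z^c_{\tau(0)}=\xi$, we get
\[
  \dist(0,X)\le\dist(0,F(\xi))+\sum_{0\le j<k}M2^j\le M2^k=w_I.
\]
\item If $|I|<1$, let $P\in\dy$ be the interval of length $2|I|$ that contains
$I$. It has already been treated, so $y=y_P\in F(z^c_{\tau(a_P)})$. As
$0\le a_I-a_P\le|I|$, we get
\[
  \dist(y,X)\le M2^{a_P}|I|^\eta\le w_I.
\]
\end{itemize}

Let $c$ be the point obtained at the end of the list. For $t\in[0,T]$, let
$I\in\dy_m$ contain $\varphi_t$. The coefficients of the intervals shorter than
$I$ are still zero, so $v^c_t=y_I\in F(z^c_{\tau(a_I)})$. Since $\tau(a_I)\le t$
and $\varphi_t-a_I\le2^{-m}$, a last use of \eqref{ekey} gives
$\dist(v^c_t,F(z^c_t))\le M2^{\varphi_T}2^{-m\eta}$.
\end{proof}

\subsection{Measurability and conclusion}

\begin{proof}[Proof of Theorem~\ref{tmain}]
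Let $c:\Omega\to K$ be any measurable map. We claim that, for each $t$, the
quantities $v^{c(\omega)}_t$ and $z^{c(\omega)}_t$ are measurable in $\omega$.
The scale $M$ is continuous in $\xi$. The clock $\varphi_t$ is measurable in
$x$, because by continuity of $x$ the supremum defining $V_q(x,[0,t])$ can be
restricted to rational points. So $v^{c(\omega)}_t$ is the sum of the countably
many measurable terms $w_Ic_I(\omega)\mathbf 1_I(\varphi_t)$. Then
$z^{c(\omega)}_t$ is measurable too, as a limit of Riemann sums along a fixed
sequence of subdivisions. This proves the claim.

We now check the hypotheses of Lemma~\ref{lzero}. By \eqref{edist},
\begin{equation}\label{econt}
  \big|\dist(u,F(a))-\dist(u',F(a'))\big|\le|u-u'|+H|a-a'|^\gamma.
\end{equation}
\begin{itemize}
\item The paths $v^c$ and $z^c$ are bounded and depend continuously on $c$ in
the uniform norm. By \eqref{econt}, $\Delta(\omega,\cdot)$ is finite and
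continuous.
\item The function $t\mapsto\dist(v^c_t,F(z^c_t))$ is right-continuous, so the
supremum defining $\Delta$ can be restricted to rational times and $T$. By
\eqref{econt} and the claim, applied to a constant map $c$, the function
$\Delta(\cdot,c)$ is measurable.
\item By Proposition~\ref{papprox}, $\inf_{c\in K}\Delta(\omega,c)=0$.
\end{itemize}
Lemma~\ref{lzero} gives a measurable map $c:\Omega\to K$ with
$\Delta(\omega,c(\omega))=0$ for all $\omega$. Put $z(\omega)=z^{c(\omega)}$ and
$v(\omega)=v^{c(\omega)}$. These maps are measurable by the claim. We have seen
that $z(\omega)\in\mathcal V^q(\R^e)$, and Lemma~\ref{lvel} gives
$v(\omega)\in\mathbf V^p(\R^{e\times d})$ for every $p>q/\gamma$, in particular
for $p=p_0$. The integral equation holds by \eqref{ecand}. Since the defect
vanishes and $F$ has closed values, $v_t(\omega)\in F(z_t(\omega))$ for every
$t\in[0,T]$. Finally, \eqref{egrowth} follows from \eqref{evel} on $[0,T]$,
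because $(1+\varphi_T)2^{\varphi_T}\le\exp(2LV_q(x)^q)$.
\end{proof}

\appendix
\section{Basics on Young integral}\label{apx}

The first statement is Young's theorem \cite{You36} for a continuous integrator;
see also \cite[Prop.\,2.4]{FZ18}. The second is \cite[Prop.\,5.8]{FV10}.

\begin{thm}[Young integral]
Let $p,q\ge1$ satisfy $1/p+1/q>1$. Let $x\in\mathcal V^q(\R^d)$, and let
$v:[0,T]\to\R^{e\times d}$ satisfy $V_p(v)<\infty$. For $s\le t$, the Riemann
sums $\sum_iv_{t_{i-1}}(x_{t_i}-x_{t_{i-1}})$ over subdivisions of $[s,t]$
converge as the mesh tends to zero. Their limit $\int_s^tv\,\D x$ is linear in
$v$, additive over adjacent intervals, and satisfies
\begin{equation}\label{eyoung}
  \Big|\int_s^tv\,\D x\Big|\le\CY\,\|v\|_{p,[s,t]}\,V_q(x,[s,t]),
\end{equation}
where $\CY>0$ depends only on $p,q,d,e$.
\end{thm}

\begin{propn}[variation as a control]\label{pcontrol}
For $x\in\mathcal V^q(\R^d)$, the function $(s,t)\mapsto V_q(x,[s,t])^q$ is
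continuous on $\{s\le t\}$ and vanishes on the diagonal. It is superadditive:
\[
  V_q(x,[r,s])^q+V_q(x,[s,t])^q\le V_q(x,[r,t])^q\qquad\text{for }r\le s\le t.
\]
\end{propn}

We use two immediate consequences. First, the Riemann sums involve only left
endpoints, so $\int_0^tv\,\D x$ depends only on the values of $v$ on $[0,t)$.
Second, by \eqref{eyoung} and Proposition~\ref{pcontrol}, the path
$\int_0^\cdot v\,\D x$ is continuous, and both its uniform norm and its
$q$-variation are at most $\CY\|v\|_pV_q(x)$.

\end{document}
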